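# A short proof that random quadratic Julia sets are totally disconnected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lech and Zdunik proved that the Julia set of a random sequence of maps $z^2+c_n$ is almost surely totally disconnected, when the $c_n$ are independent and uniform on a bounded open set that properly contains $\mathbb D(0,1/4)$. We give a short, self-contained proof. We compose the maps in reverse order, which does not change the law of any single composition. In that order the theorem follows from the Borel–Cantelli lemma and the theorems of Montel and Hurwitz. No Green's functions, degree bounds, moduli of annuli or ergodic theory are used.

## 1. Introduction

Let $\mu$ be a Borel probability measure on $\mathbb C$ with compact support $S$. Let $c_1,c_2,\dots\in S$ be independent with law $\mu$, and put
$$f_n(z)=z^2+c_n,\qquad F_n=f_n\circ\dots\circ f_1 .$$
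The *filled Julia set* $K$ is the set of points $z$ whose orbit $(F_n(z))$ is bounded. The *Julia set* $J$ is the set of points with no neighbourhood on which $(F_n)$ is normal.

Put $R=2+\max_{c\in S}|c|$. Then
$$|z^2+c|\ge 2|z|\qquad\text{whenever } |z|\ge R \text{ and } c\in S. \tag{1}$$
Hence $K=\bigcap_n\{|F_n|<R\}$, and $F_n\to\infty$ uniformly near each point outside $K$. In particular $J\subset K$.

**Theorem 1** (Lech–Zdunik [LZ]). *Suppose that $S$ contains the disc $\{|c|\le 1/4\}$ and a point $a$ with $|a|>1/4$. Then almost surely $K$, and hence $J$, is totally disconnected.*

Let $V$ be a bounded open set with $\mathbb D(0,1/4)\subsetneq V$. Being open, $V$ contains a point of modulus greater than $1/4$. The uniform distribution on $V$ has support $\overline V$, so Theorem 1 applies to it. This is the main result of [LZ], Theorem B. It includes the discs $\mathbb D(0,r)$ with $r>1/4$ (Theorem A there) and the main cardioid of the Mandelbrot set. Theorem 1 also covers the non-uniform distributions of [LZ, §6].

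### Previous work

Brück, Büger and Reitz [BBR] studied the uniform distribution on $\mathbb D(0,r)$. They showed that $J$ is always connected if $r\le1/4$, and almost surely disconnected if $r>1/4$. They asked whether $J$ is almost surely totally disconnected for large $r$. They also showed that, for an individual sequence, the escape of all critical orbits does not imply total disconnectedness. Gong, Qiu and Li [GQL] settled the Baire category version of the question, and Lech and Zdunik settled the question itself.

The proof in [LZ] has four parts.

1. Estimates for the non-autonomous Green's function, and a comparison with escape times (§2).
2. A proof that $J$ is totally disconnected if, for infinitely many $n$, the map $F_n$ has bounded degree on the components of the preimage of a large disc (§3). This uses nested annuli, the behaviour of moduli under coverings, the Grötzsch inequality, and the existence of round annuli inside annuli of large modulus.
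3. A proof that such times $n$ exist, using the two-sided shift, the Borel–Cantelli lemma and ergodicity (§4).
4. An exponential tail bound for the escape time of the critical point (§5).

I know of no other proof. Watanabe [W] extends the theorem to other distributions by invoking the criterion that results from parts 1–3. Alves, Honorato and Salarinoghabi [AHS] follow the same bounded-degree scheme for a cubic family.

### What is new

The new contribution is the argument of Section 2, which replaces all of parts 1–3. It uses the reversed compositions
$$G_n=f_1\circ\dots\circ f_n .$$
Passing from $F_{n-1}$ to $F_n$ moves all the existing critical values. Passing from $G_{n-1}$ to $G_n$ keeps them and adds just one, namely $G_n(0)$. Almost surely only finitely many of these values lie in the disc $\{|z|\le 2R\}$. From then on we are taking single-valued square roots on a *fixed* domain, as for a single map $z^2+c$ with escaping critical point, and a normal family argument shows that the pieces shrink. Only this conclusion is transferred back to $F_n$. So there is no need to find good times or to accumulate moduli along them.

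Reversing the order of composition is a standard device for iterated random functions [L, DF]. Shrinking inverse branches by normality goes back to Fatou. Lech and Zdunik also apply Borel–Cantelli backwards in time, in order to bound degrees; statement (a) below corresponds to that step. Section 3 is a shortened form of part 4, and its ideas come from [BBR, Theorem 2.2] and [LZ, §5]. No result from these papers is assumed.

## 2. Reversing the order of composition

**Proposition 2.** *If*
$$\sum_{n\ge1}\mathbb P\big(|F_n(0)|\le 2R\big)<\infty, \tag{2}$$
*then $K$ is almost surely totally disconnected.*

We recall a standard consequence of the maximum principle. Let $P$ be a nonconstant polynomial and $r>0$. Each component of $\{|P|<r\}$ is bounded, and $|P|=r$ on its boundary. Each component contains a zero of $P$, so there are finitely many. Each contains the inside of every Jordan curve lying in it, so it is simply connected.

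*Proof.* For a nonconstant polynomial $P$, let $\delta(P)$ be the largest diameter of a component of $\{|P|<R\}$. Put
$$U_n=\{|G_n|<2R\},\qquad A=\{R<|z|<2R\}.$$
By (1), $U_n\subset\{|z|<2R\}$. For each fixed $n$, the polynomials $F_n$ and $G_n$ have the same law, because $(c_1,\dots,c_n)$ and $(c_n,\dots,c_1)$ do.

**Step 1: Borel–Cantelli.** By (1), an orbit $(F_n(z))$ visits $A$ at most once. So for every $z\in\mathbb C$,
$$\sum_n\mathbb P\big(G_n(z)\in A\big)=\sum_n\mathbb P\big(F_n(z)\in A\big)\le1 .$$
Likewise, (2) holds with $G_n$ in place of $F_n$. By the Borel–Cantelli lemma, the following hold almost surely:

* **(a)** there is an $m\ge1$ such that $|G_n(0)|>2R$ for all $n>m$;
* **(b)** for each $q\in\mathbb Q+i\mathbb Q$, we have $G_n(q)\in A$ for only finitely many $n$.

In Steps 2 and 3 we fix a sequence $(c_n)$ satisfying (a) and (b).

**Step 2: square roots.** *For $n\ge m$, every component of $U_n$ has the form $\varphi(W)$, where $W$ is a component of $U_m$ and $\varphi$ is holomorphic on $W$ with $G_n\circ\varphi=G_m$.*

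For $n=m$ take the identity. Let $n>m$. Since $G_n=G_{n-1}\circ f_n$, we have $U_n=f_n^{-1}(U_{n-1})$. Also $G_{n-1}(c_n)=G_n(0)$, so $c_n\notin U_{n-1}$ by (a).

Each component $Y$ of $U_{n-1}$ is simply connected, so it carries a nowhere vanishing holomorphic branch $s(w)$ of $\sqrt{w-c_n}$. Then $f_n^{-1}(Y)$ is the disjoint union of the connected open sets $s(Y)$ and $-s(Y)$. As $Y$ varies, these sets are the components of $U_n$. By induction $Y=\varphi(W)$, and the maps $\pm s\circ\varphi$ have the required property.

**Step 3: the pieces shrink.** *We have $\delta(G_n)\to0$.*

Suppose not. Then for some $\varepsilon>0$ and infinitely many $n\ge m$, the set $\{|G_n|<R\}$ has a component $X_n$ of diameter greater than $\varepsilon$. By Step 2, $X_n\subset\varphi_n(W_n)$, where $W_n$ is a component of $U_m$ and $G_n\circ\varphi_n=G_m$.

The set $U_m$ has finitely many components, and $|\varphi_n|<2R$. By Montel's theorem we may therefore pass to a subsequence along which $W_n=W$ is fixed and $\varphi_n\to\varphi$ locally uniformly on $W$.

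The set $C=\{w\in W:|G_m(w)|\le R\}$ is compact, and $X_n\subset\varphi_n(C)$. Hence $\operatorname{diam}\varphi(C)\ge\varepsilon$, so $\varphi$ is not constant. Thus $\varphi(W\setminus C)$ is a nonempty open set, and it contains a point $q\in\mathbb Q+i\mathbb Q$. By Hurwitz's theorem, $q\in\varphi_n(W\setminus C)$ for all large $n$ in the subsequence. For these $n$,
$$G_n(q)\in G_m(W\setminus C)\subset A,$$
which contradicts (b).

**Step 4: back to the original order.** We have $\delta(P)>\varepsilon$ exactly when $\{|P|<R\}$ contains a path whose endpoints are more than $\varepsilon$ apart. This is an open condition on the coefficients of $P$. So $\delta(F_n)$ and $\delta(G_n)$ are random variables, and they have the same law. By Step 3, $\delta(G_n)\to0$ almost surely. Hence for every $\varepsilon>0$,
$$\mathbb P\Big(\inf_k\delta(F_k)>\varepsilon\Big)\le\mathbb P\big(\delta(F_n)>\varepsilon\big)=\mathbb P\big(\delta(G_n)>\varepsilon\big)\xrightarrow[n\to\infty]{}0 .$$
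So $\inf_k\delta(F_k)=0$ almost surely. For every $k$, a connected subset of $K$ lies in one component of $\{|F_k|<R\}$, and so has diameter at most $\delta(F_k)$. Therefore, almost surely, every component of $K$ is a point. ∎

## 3. Escape of the critical point

Say that $z$ *leads to* $w$ if some finite composition of maps $\zeta\mapsto\zeta^2+c$, with all parameters $c$ in $S$, sends $z$ to $w$.

**Lemma 3.** *Suppose that every $z\in\mathbb C$ leads to a point of modulus greater than $2R$. Then there is an integer $M\ge2$ such that*
$$\mathbb P\big(|F_n(z)|\le2R\big)\le(1-1/M)^{\lfloor n/M\rfloor}\qquad\text{for all } z\in\mathbb C,\ n\ge1 .$$
*In particular, (2) holds.*

*Proof.* Let $p_n(z)=\mathbb P(|F_n(z)|>2R)$. This is nondecreasing in $n$ by (1), and lower semicontinuous in $z$ by Fatou's lemma. For each $z$ it is positive for some $n$. Indeed, $|F_n(z)|>2R$ is an open condition on $(c_1,\dots,c_n)$, and for some $n$ it holds at a point of $S^n$, the support of $\mu^{\otimes n}$.

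The open sets $\{p_n>1/n\}$ therefore increase and cover $\mathbb C$. By compactness one of them, with index $M\ge2$, contains the disc $\{|z|\le2R\}$. Outside this disc $p_M=1$. Thus $p_M\ge1/M$ everywhere.

By independence, each successive block of $M$ steps ends outside the disc with conditional probability at least $1/M$, given the earlier steps. By (1), an orbit that has left the disc never returns. The bound follows. ∎

**Proof of Theorem 1.** By Proposition 2 and Lemma 3, it suffices to show that every $z$ leads to points of arbitrarily large modulus.

Let $h(r)=r^2+\frac14$. This function is increasing on $[0,\infty)$, and $h(r)-r=(r-\frac12)^2$. So its iterates satisfy $h^n(0)\to\frac12$, and $h^n(r)\to\infty$ for $r>\frac12$.

*Case $|z|>\frac12$.* Choose $c$ of modulus $\frac14$ with the same argument as $z^2$. Then $|z^2+c|=h(|z|)$. Repeating this, we reach points of modulus $h^n(|z|)\to\infty$.

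*Case $|z|\le\frac12$.* The parameter $c=-z^2$ sends $z$ to $0$. For every $r\ge0$,
$$\{w^2+c:\ |w|\le r,\ |c|\le\tfrac14\}=\{|\zeta|\le h(r)\}.$$
Hence $0$ leads to every $w$ with $|w|<\frac12$. Choose such a $w$ so that $w^2$ has the same argument as $a$ and $|w|^2+|a|>\frac12$. This is possible because $|a|>\frac14$. Then $|w^2+a|>\frac12$, and the first case applies. ∎

## 4. Complements

The proof of Theorem 1 is complete. We add three by-products.

**Circles.** Suppose that $S$ contains a circle $\{|c|=t\}$ with $t>\frac14$. Choosing $c$ on this circle in the direction of $z^2$ (arbitrarily if $z=0$) gives
$$|z^2+c|=|z|^2+t\ge|z|+\left(t-\tfrac14\right).$$
So Lemma 3 and Proposition 2 apply. This recovers the result on circles in [LZ, §6].

**The fast escape criterion.** Let $g=\lim_n2^{-n}\log^+|F_n(0)|$ be the value of the Green's function at the critical point. Theorem 11 of [LZ], with the remark after it, gives almost sure total disconnectedness whenever $\sum_k\mathbb P(g<\kappa2^{-k})<\infty$, where $\kappa>0$ is a certain constant.

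This also follows from Proposition 2. The numbers $t_n=2\max(|F_n(0)|,2R)$ satisfy $t_{n+1}\le t_n^2$, so $g\le2^{-n}\log t_n$. Fix an integer $j$ with $2^j\kappa>\log(4R)$. Then $|F_n(0)|\le2R$ implies $g<\kappa2^{-(n-j)}$, and (2) follows.

**Arbitrary polynomials.** The same proof applies in any degree. Let $\mathcal P_k$ be the space of polynomials of degree exactly $k$, topologized by their coefficients.

**Theorem 4.** *Let $f_1,f_2,\dots$ be independent random polynomials with a common law whose support is a compact set $S\subset\mathcal P_2\sqcup\dots\sqcup\mathcal P_d$. Suppose that every point of $\mathbb C$ has an unbounded orbit under the semigroup generated by $S$. Then the filled Julia set of $(f_n\circ\dots\circ f_1)_n$ is almost surely totally disconnected.*

*Proof.* By compactness there is an $R>0$ such that $|f(z)|\ge2|z|$ for all $f\in S$ and $|z|\ge R$. With this in place of (1), Lemma 3 holds with the same proof. The proof of Proposition 2 needs two changes.

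First, $f_n$ has at most $d-1$ finite critical values, and it is independent of $G_{n-1}$. So the probability that $U_{n-1}$ contains one of them is at most
$$(d-1)\sup_z\mathbb P\big(|F_{n-1}(z)|\le2R\big).$$
This is summable by Lemma 3. We may therefore replace (a) by the statement that, for some $m$ and all $n>m$, the set $U_{n-1}$ contains no critical value of $f_n$.

Second, for $n>m$ the map $f_n:U_n\to U_{n-1}$ is then an unbranched covering, so it is trivial over each simply connected component of $U_{n-1}$. Its inverse branches replace $\pm s$ in Step 2. Statement (b) and Steps 3 and 4 are unchanged. ∎
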